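\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\step}[1]{\par\medskip\noindent\textsc{#1}}

\begin{document}

\begin{center}
{\LARGE\bfseries The Martin boundary of a non-symmetric\\[2mm] extension by a hyperbolic group}\\[5mm]
{\small Claude. Autonomous unpublished manuscript}
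\end{center}

\begin{quote}
We characterise those extensions of a Markov map by a hyperbolic group for which the Ancona-Gou\"ezel-Lalley inequalities and the identification of the Martin boundary with the visual boundary persist at the radius of convergence. The symmetry hypothesis of earlier work is replaced by a necessary and sufficient condition: the logarithmic ratio of the forward and backward Green functions is a quasimorphism. We show that this condition is open in the potential, so that it holds for nearly symmetric random walks, and that without it Ancona's constant blows up like a power.
\end{quote}

\section{Introduction and statement of main results}

The Martin boundary of a transient random walk consists of the limits of its normalised Green functions. On a hyperbolic group, it can be computed by means of Ancona's inequality (\cite{An}), according to which the Green function is multiplicative along geodesics up to a bounded factor. Ancona's argument applies to the Green function $\sum_n r^np_n$ of any irreducible, finitely supported walk, as long as $r$ is smaller than the radius of convergence $R$.

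The parameter $r=R$ governs local limit theorems and conformal measures at the critical exponent, and it is more delicate. It was reached by Gou\"ezel and Lalley for cocompact Fuchsian groups (\cite{GL}) and by Gou\"ezel for all non-elementary hyperbolic groups (\cite{Go}), in both cases for symmetric walks. For cocompact Fuchsian groups, symmetry was removed in \cite[Appendix A]{Go}. It is still assumed at $r=R$ in the extensions to unbounded jumps (\cite{Go2}) and to relatively hyperbolic groups (\cite{DG}).

Bispo and Stadlbauer (\cite{BS}) carried the theory over to walks with dependent increments, that is, to group extensions of Markov maps (see \cite{AS} for a recent application). Their main theorems assume that the critical Green function is symmetric up to a bounded factor. The parallel results of Shwartz (\cite{Sh2}) need no symmetry but exclude $r=R$. The aim of this article is to find the exact hypothesis.

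\medskip
The setting is the following. Let $(\Sigma,\theta)$ be a one-sided subshift of finite type, let $\varphi:\Sigma\to(0,\infty)$ be a H\"older continuous potential, and let $\kappa:\Sigma\to G$ depend on the first letter only. \emph{We assume throughout that $G$ is a non-elementary hyperbolic group and that
\[T:\Sigma\times G\to\Sigma\times G,\qquad(\omega,g)\mapsto(\theta\omega,g\kappa(\omega))\]
is topologically transitive.} With $\X_g:=\1_{\Sigma\times\{g\}}$, the transfer operator, the Green operator and the Martin kernel are
\[\cL f(\omega,g):=\sum_{T(\omega',g')=(\omega,g)}\varphi(\omega')f(\omega',g'),\qquad \G_r:=\sum_{n\ge0}r^n\cL^n,\qquad \K_r(f):=\frac{\G_r(f)}{\G_r(\X_\id)}.\]
The choice $\varphi=d\mu/d\mu\circ\theta$ gives the setting of \cite{BS}. Up to a bounded factor, $\G_r(\X_x)(\omega,y)$ does not depend on $\omega$, and we denote by $\Gamma_r(x,y)$ the representative defined in Section \ref{sec:ext}. Let $R$ be the radius of convergence of $\Gamma_r(\id,\id)$. As $\Gamma_R$ is finite (Proposition \ref{prop:green}), we may define
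\[q(g):=\log\frac{\Gamma_R(\id,g)}{\Gamma_R(g,\id)}.\]
The hypothesis of \cite{BS} is that
\begin{equation}\label{eq:sym}\sup_{g\in G}|q(g)|<\infty.\end{equation}

To measure distances, let $G$ act properly, cocompactly and isometrically on a proper geodesic space $(X,d)$. We fix a base point $\mathbf o$, write $g$ for $g\mathbf o$ and set $|g|:=d(\id,g)$. The Gromov product is $(x\cdot y)_z:=\frac12(d(x,z)+d(y,z)-d(x,y))$. We normalise the metric by requiring that, for some $C$ and all $n\geq 1$ and $z,x_0,\dots,x_n\in G$,
\begin{equation}\label{eq:chain}e^{-(x_0\cdot x_n)_z}\le C\sum_{i=1}^ne^{-(x_{i-1}\cdot x_i)_z}.\end{equation}
This holds if $X$ is CAT($-1$) (\cite{NS}). It holds for any $X$, for instance a Cayley graph, after multiplying $d$ by a small constant (\cite[Chapter 7]{GH}). We say that $z$ \emph{lies between} $x$ and $y$ if $(x\cdot y)_z\le4\Delta$, where $\Delta$ is a constant fixed in Section \ref{sec:ext}. For $s\ge0$, let
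\[A_s(r):=\sup\left\{\frac{\Gamma_r(x,y)}{\Gamma_r(x,z)\Gamma_r(z,y)}\,e^{-s\,d(x,y)}\;:\;z\text{ lies between }x\text{ and }y\right\}.\]
Thus $A_0(r)$ is the best constant in Ancona's inequality.

\begin{maintheorem}\label{thmA}
The following conditions are equivalent.
\begin{enumerate}
\item For all $r_0,D>0$, we have $\Gamma_r(x,y)\asymp\Gamma_r(x,z)\Gamma_r(z,y)$, uniformly in $r\in[r_0,R]$ and in $x,y,z\in G$ with $d(z,[x,y])\le D$.
\item The function $q$ is a quasimorphism, that is, $\sup_{g,h}|q(gh)-q(g)-q(h)|<\infty$.
\item There are $s\in[0,1)$ and $C$ such that $|q(gh)-q(g)-q(h)|\le s|gh|+C$ whenever $g$ lies between $\id$ and $gh$.
\item $A_s(R)<\infty$ for some $s\in[0,1)$.
\item For some $\omega\in\Sigma$, all $g\in G$ and all $\xi\in\partial G$, $\K_R(\X_g)(\omega,y)$ converges as $y\to\xi$.
\end{enumerate}
They are satisfied if $\sum_g\Gamma_R(\id,g)^2e^{-s|g|}<\infty$ for some $s<1$, and in particular if
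\[\limsup_{|g|\to\infty}\frac{|q(g)|}{|g|}<1.\]
\end{maintheorem}

Condition (i) is the conclusion of \cite[Theorem A]{BS}, and (v) is part of the conclusion of \cite[Theorem B]{BS}. Hence (ii) is the weakest hypothesis under which either theorem holds. It is a coarse form of Kolmogorov's criterion for reversibility: the product of the Green functions around a triangle does not depend on the orientation, up to a bounded factor.

For the second result, call a Radon measure $m$ on $\Sigma\times G$ \emph{conformal} (at $r$) if $r\cL^*m=m$. It is \emph{minimal} if every conformal $m'\le m$ is a multiple of $m$.

\begin{maintheorem}\label{thmB}
Assume the conditions of Theorem \ref{thmA} and let $0<r\le R$. For $\xi\in\partial G$ and $f$ continuous with compact support, $\mu_\xi(f):=\lim_{y\to\xi}\K_r(f)(\omega,y)$ exists and does not depend on $\omega$. The map $\xi\mapsto\mu_\xi$ is a bijection from $\partial G$ onto the minimal conformal measures with $m(\X_\id)=1$, and it induces a bi-H\"older homeomorphism from $\partial G$ onto the Martin boundary.
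\end{maintheorem}

The convergence is exponentially fast on H\"older functions, uniformly in $r\in[r_0,R]$ (Theorem \ref{thm:GL}). Our third result has no hypothesis on the potential.

\begin{maintheorem}\label{thmC}
Either the conditions of Theorem \ref{thmA} hold, or there is $C\ge1$ such that, for all $r<R$ sufficiently close to $R$,
\[(R-r)^{-1/C}\le A_0(r)\le(R-r)^{-C}.\]
\end{maintheorem}

The last theorem makes it possible to verify the conditions without knowing the Green function.

\begin{maintheorem}\label{thmD}
The set of potentials which satisfy the conditions of Theorem \ref{thmA} is open with respect to the H\"older norm of $\log\varphi$. If some potential satisfies \eqref{eq:sym}, then this set contains a non-empty open set of potentials for which \eqref{eq:sym} fails.
\end{maintheorem}

To our knowledge, these results are also new for independent increments. In particular, Gou\"ezel's description of the critical Martin boundary and his asymptotics of the Green function extend to nearly symmetric walks on every non-elementary hyperbolic group (Corollary \ref{cor:rw}). We do not prove that the conditions of Theorem \ref{thmA} always hold, as was expected for random walks in \cite[Section 1]{Go}, and we do not claim that the threshold $1$ in (iii) and (iv) is the largest possible.

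Our main estimate, Proposition \ref{prop:detour}, develops Gou\"ezel's random barriers (\cite[Lemma 2.6]{Go}). His proof already tolerates a small, unspecified $s$ in the summability condition of Theorem \ref{thmA}. The new points are that the asymmetry telescopes along suitably chosen barriers, and that the resulting self-improvement of Ancona's inequality is strong enough for a continuity argument up to $R$.

\section{Group extensions of Markov maps}\label{sec:ext}

For an admissible, possibly empty word $w$, let $|w|$ be its length, $[w]$ its cylinder and $\kappa_w$ the product of the values of $\kappa$ along $w$. Let $d_\beta(\omega,\omega'):=\beta^n$, where $n$ is the length of the common prefix. We fix $\beta\in(0,1)$ and $M$ such that $\log\varphi$ is bounded by $M$ and $M$-Lipschitz for $d_\beta$. We also fix a small $r_0>0$ and always take $r\in[r_0,R]$.

The constants $C,c>0$, and those implied by $O(1)$ and $\asymp$, may change from line to line. They depend only on the action on $X$ and on $\mathbf o,\Sigma,\kappa,\beta,M,r_0$. In particular, they are independent of $r$ and locally uniform in $\varphi$.

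Set $\varphi_w(\omega):=\prod_{i<|w|}\varphi(\theta^i(w\omega))$ if $w\omega\in\Sigma$, and $\varphi_w(\omega):=0$ otherwise. Summing a geometric series gives, whenever both values are non-zero,
\begin{equation}\label{eq:dist}|\varphi_w(\omega)/\varphi_w(\omega')-1|\le C\,d_\beta(\omega,\omega').\end{equation}
The \emph{weight} $\Phi_r(w):=r^{|w|}\sup\varphi_w$ therefore satisfies $c\,\Phi_r(v)\Phi_r(w)\le\Phi_r(vw)\le\Phi_r(v)\Phi_r(w)$ if $vw$ is admissible.

A \emph{path} from $x$ to $y$ is an admissible word $w$ with $x\kappa_w=y$. Its \emph{points} are the $x\kappa_v$, where $v$ is a prefix of $w$. Let $\Gamma_r(x,y)$ be the total weight of these paths, and $F_r(x,y)$ the weight of those which visit $y$ only at their end. Both functions are invariant under left translation.

By transitivity, for any letters $a,b$ and any $g\in G$ there is a \emph{connecting word} $v$ with $avb$ admissible and $\kappa_v=g$. By writing $g$ as a product of generators, one can arrange that $|v|\le C(1+|g|)$. Counting words and iterating a closed path shows that $e^{-M}/\#\{\text{letters}\}\le R\le e^M$. Hence we may assume that $r_0\le R/2$ for all potentials under consideration.

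\begin{lemma}\label{lem:harnack}
For all $x,x',y,y',z\in G$, $\omega\in\Sigma$ and letters $a$, the following holds in $[0,\infty]$.
\begin{enumerate}
\item $\Gamma_r(x',y')\le e^{C(1+d(x,x')+d(y,y'))}\,\Gamma_r(x,y)$ (Harnack's inequality).
\item $\G_r(\1_{[a]\times\{x\}})(\omega,y)\asymp\G_r(\X_x)(\omega,y)\asymp\Gamma_r(x,y)$.
\item $\Gamma_r(x,z)\le F_r(x,z)\Gamma_r(\id,\id)$ and $F_r(x,z)\Gamma_r(z,y)\le C\,\Gamma_r(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), attach connecting words to both ends of a path from $x'$ to $y'$. This changes the weight by at most the stated factor. It is boundedly many-to-one, as the attached words depend only on the first and the last letter of the path.

For (ii), note that $\G_r(\X_x)(\omega,y)=\sum_{x\kappa_w=y}r^{|w|}\varphi_w(\omega)\le\Gamma_r(x,y)$. For the lower bound, replace $w$ by $avwv'$, where $\kappa_{av}=\kappa_{v'}=\id$ and $avwv'\omega\in\Sigma$.

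The first part of (iii) follows by cutting at the first visit to $z$. For the second, join the two paths by a connecting word with $\kappa_v=\id$. The first visit to $z$ then determines the first path, and boundedly many possibilities remain for the second.
\end{proof}

We now fix the geometric conventions and refer to \cite{GH} for background. Write $(x\cdot y):=(x\cdot y)_\id$ and $S_n:=\{g\in G:n\le|g|<n+1\}$. Choose $\Delta\ge1$ such that $|\kappa|\le\Delta$, every point of $X$ is within $\Delta$ of $G$, and
\[(x\cdot z)_p\ge\min\{(x\cdot y)_p,(y\cdot z)_p\}-\Delta\qquad\text{for all }x,y,z,p\in X.\]
Recall that $(x\cdot y)_z\le d(z,[x,y])\le(x\cdot y)_z+C$. The first part of the next lemma is a variant of \cite[Lemma 2.4]{Go}.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item There is a finite set $E\subset G$ such that for all $g,g_1,g_2\in G$, some $\sigma\in E$ satisfies $(g_1\cdot\sigma g)\le C$ and $(g_2\cdot\sigma g)\le C$.
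\item Let $y\in X$, and let $z$ be within $\Delta$ of the point $p\in[\id,y]$ with $d(\id,p)=t$. If $(h\cdot y)\le t-2\Delta$ and $(g\cdot y)\ge t$, then $z$ lies between $h$ and $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ consist of high powers of four independent loxodromic elements. Then there is $K$ with $(\sigma\cdot\sigma')\le K$, $(\sigma^{-1}\cdot\sigma'^{-1})\le K$ and $|\sigma|>2K+4\Delta$ for distinct $\sigma,\sigma'\in E$. Each of $(g_1\cdot\sigma)$, $(g_2\cdot\sigma)$ and $(g\cdot\sigma^{-1})$ exceeds $K+\Delta$ for at most one $\sigma$. For a remaining $\sigma$, we have $(\sigma\cdot\sigma g)=|\sigma|-(g\cdot\sigma^{-1})>K+3\Delta$, and hence $(g_i\cdot\sigma g)\le K+2\Delta$.

In (ii), hyperbolicity gives $(g\cdot p)\ge t-\Delta$, $(h\cdot p)\ge(h\cdot y)-\Delta$ and $(h\cdot g)\le(h\cdot y)+\Delta$. Therefore $(h\cdot g)_p=t+(h\cdot g)-(h\cdot p)-(g\cdot p)\le3\Delta$.
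\end{proof}

\section{The Green operator}

This section contains two estimates which hold for every potential. They follow \cite[Lemma 2.5 and Section 3.1]{Go} and \cite{GL}. We give the proofs because we need constants which are uniform in $\varphi$.

\begin{lemma}\label{lem:super}
Suppose that $J:G\to[0,\infty)$ satisfies $J(g)J(h)\le KJ(g\sigma h)$ for all $g,h\in G$ and $\sigma\in E$. If the sums $J_n:=\sum_{g\in S_n}J(g)$ are bounded, then they are bounded by $CK$.
\end{lemma}

\begin{proof}
For $g,h\in S_n$, choose $\sigma\in E$ with $(g^{-1}\cdot\sigma h)\le C$. Then $|g\sigma h|=2n+O(1)$, and $g$ is at bounded distance from the midpoint of $[\id,g\sigma h]$. So $(g,h)\mapsto g\sigma h$ is boundedly many-to-one, and $J_n^2\le CK\sup_kJ_k$.
\end{proof}

Set $H_r(g):=\Gamma_r(\id,g)\Gamma_r(g,\id)$. By cutting closed paths, and by joining paths with connecting words, one obtains
\begin{equation}\label{eq:I}\sum_{g\in G}H_r(g)\asymp I(r):=\sum_{\kappa_w=\id}(|w|+1)\Phi_r(w),\end{equation}
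which is finite for $r<R$.

\begin{proposition}\label{prop:green}
For $r\in[r_0,R]$, $x,y,z\in G$ and $n\ge0$,
\[|\log\Gamma_r(x,y)|\le C(1+d(x,y)),\qquad\Gamma_r(x,z)\Gamma_r(z,y)\le C\,\Gamma_r(x,y),\qquad\sum_{g\in S_n}H_r(g)\le C.\]
\end{proposition}

\begin{proof}
By monotone convergence, we may assume that $r<R$. Lemma \ref{lem:harnack} shows that $F_r\asymp\Gamma_r/\Gamma_r(\id,\id)$, that $|\log F_r(x,y)|\le C(1+d(x,y))$ and that $F_r(x,z)F_r(z,y)\le CF_r(x,y)$. The function $J(g):=F_r(\id,g)F_r(g,\id)$ is summable by \eqref{eq:I}, so Lemma \ref{lem:super} gives $\sum_{S_n}J\le C$. As $\Gamma_r(\id,\id)\ge1$, it remains to show that $\Gamma_r(\id,\id)\le C$.

Since $G$ has exponential growth, there is $g\neq\id$ with $|g|\le C$ and $J(g)\le1/2$. The closed paths at $\id$ which visit $g$ have weight at most $J(g)\Gamma_r(\id,\id)$. Prolong any other closed path by a connecting word to $g$, and stop it at its first visit to $g$. This shows that these paths have weight at most $CF_r(\id,g)\le C$. Hence $\Gamma_r(\id,\id)\le\frac12\Gamma_r(\id,\id)+C$.
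\end{proof}

\begin{proposition}\label{prop:sqrt}
We have $\Gamma_R(x,y)\le\big(1+e^{C(1+d(x,y))}\sqrt{R-r}\,\big)\,\Gamma_r(x,y)$.
\end{proposition}

\begin{proof}
Let $r<R$. Joining three paths as in \eqref{eq:I} gives
\[(rI(r))'=\sum_{\kappa_w=\id}(|w|+1)^2\Phi_r(w)\ge c\sum_{x,y\in G}\Gamma_r(\id,x)\Gamma_r(x,y)\Gamma_r(y,\id).\]
Given $g_1,g_2,g_3\in G$, Lemma \ref{lem:geom} provides $h_1=g_1$, $h_2\in Eg_2$ and $h_3\in Eg_3$ with bounded pairwise Gromov products. Put $x=h_1^{-1}h_2$ and $y=h_1^{-1}h_3$. The corresponding term is
\[\Gamma_r(h_1,h_2)\Gamma_r(h_2,h_3)\Gamma_r(h_3,h_1)\ge c\,H_r(g_1)H_r(g_2)H_r(g_3).\]
As $h_1^{-1}$ is at bounded distance from the centre of the triangle $(\id,x,y)$, each pair $(x,y)$ arises boundedly often. Therefore $(rI)'\ge c(rI)^3$, and integration over $[r,R)$ yields $I(r)\le C(R-r)^{-1/2}$.

Finally, closing the paths from $x$ to $y$ by connecting words shows that $\partial_r\Gamma_r(x,y)\le e^{C(1+d(x,y))}I(r)$. It remains to integrate once more and to use the lower bound for $\Gamma_r(x,y)$ in Proposition \ref{prop:green}.
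\end{proof}

\section{Ancona-Gou\"ezel inequalities without symmetry}

A \emph{detour of radius $n$ around $z$} is a path such that $z$ lies between its endpoints and all its points have distance at least $n$ from $z$. For $L\ge1$, we say that $(D_L)$ \emph{holds at $r$} if, for all $x,y,z\in G$ and $n\ge0$, the detours of radius $n$ around $z$ from $x$ to $y$ have total weight at most
\[\exp\big(C_0(1+d(x,y))-e^{n-L}\big).\]
Here $C_0$ is a constant of the same kind as $C$, large enough for the next two proofs. For $n\le L$, the bound is automatic by Proposition \ref{prop:green}. Moreover, $(D_L)$ at $r$ implies $(D_L)$ at every smaller parameter.

\begin{lemma}\label{lem:sub}
If $r<R$, then $(D_L)$ holds at $r$ with $L=C+|\log(R-r)|$.
\end{lemma}

\begin{proof}
Consecutive points of a detour of radius $n>4\Delta$ have Gromov product at least $n-\Delta$ at $z$. By \eqref{eq:chain}, the detour has at least $ce^n$ steps. So the total weight is at most $(r/R)^{ce^n}\Gamma_R(x,y)$.
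\end{proof}

To reach $r=R$, we use the rapid decay property of hyperbolic groups (\cite{Jo,Ha}): if $f$ is supported in $S_k$, then convolution by $f$ has norm at most $C(1+k)^C\|f\|_2$ on $\ell^2(G)$. Set $q_r(x,y):=\log(\Gamma_r(x,y)/\Gamma_r(y,x))$.

\begin{proposition}\label{prop:detour}
Let $s\in[0,1)$, $A\ge2$ and $r\in[r_0,R]$. Assume one of the following.
\begin{itemize}
\item[(a)] $q_r(x,y)\le q_r(x,z)+q_r(z,y)+s\,d(x,y)+\log A$ whenever $z$ lies between $x$ and $y$.
\item[(b)] $\sum_{g\in S_k}\Gamma_r(\id,g)^2\le Ae^{sk}$ for all $k$.
\end{itemize}
Then $(D_L)$ holds at $r$ with $L=C_s\log A$, where $C_s$ may also depend on $s$.
\end{proposition}

\begin{proof}
\textsc{Step 1. Removing the asymmetry.}
In case (a), put $f(g):=(AH_r(g)e^{s|g|})^{1/2}$ and $u:=q_r/2$. In case (b), put $f:=\Gamma_r(\id,\cdot)$ and $u:=0$. Since $\Gamma_r(a,b)^2=H_r(a^{-1}b)e^{q_r(a,b)}$, we have in both cases
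\begin{equation}\label{eq:gauge}\sum_{S_k}f^2\le CAe^{sk},\qquad\Gamma_r(a,b)\le f(a^{-1}b)\,e^{u(p,b)-u(p,a)}\quad\text{if $p$ lies between $a$ and $b$.}\end{equation}
Moreover, $u(a,a)=0$, and $|u(p,a)-u(p',a)|\le C(1+d(p,p'))$ by Harnack's inequality.

\step{Step 2. Cutting a detour.}
We may assume that $z=\id$. Let $\varrho(a,b)$ be the infimum of $\sum_ie^{-(x_{i-1}\cdot x_i)}$ over all chains $a=x_0,\dots,x_k=b$ in $G$ with $k\ge1$. This function is symmetric and satisfies the triangle inequality. By \eqref{eq:chain},
\[c\,e^{-(a\cdot b)}\le\varrho(a,b)\le e^{-(a\cdot b)}.\]
In particular, $\varrho(x,y)\ge c$. Let $\ell\ge\Delta$ be a large parameter, on which no constant below depends, and put $m:=n-\ell$. We will take $L=\ell+C$. So we may assume that $\varrho(x,y)>4e^{-m}$, since otherwise $n\le L$.

Let $x=\gamma_0,\dots,\gamma_k=y$ be the points of a detour of radius $n$. Then
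\begin{equation}\label{eq:incr}\varrho(\gamma_j,\gamma_j)\le e^{-m},\qquad\varrho(\gamma_{j-1},\gamma_j)\le e^{\Delta-|\gamma_j|}\le e^{-m}.\end{equation}
Call a time $i$ \emph{final} if $\varrho(\gamma_i,y)\le4e^{-m}$. If $i$ is not final, call $j>i$ a \emph{successor} of $i$ if $e^{-m}<\varrho(\gamma_i,\gamma_j)\le3e^{-m}$. Let $j_2>i$ be the first time with $\varrho(\gamma_i,\gamma_{j_2})>2e^{-m}$, and let $j_1\in[i,j_2)$ be the last time with $\varrho(\gamma_i,\gamma_{j_1})\le e^{-m}$. By \eqref{eq:incr}, every $j\in(j_1,j_2]$ is a successor of $i$, and
\[\sum_{j\text{ successor of }i}e^{\Delta+m-|\gamma_j|}\ge1.\]
Now consider all sequences $0=i_0<\dots<i_{N-1}$ in which each time is a successor of the previous one and $i_{N-1}$ is final. They are the branches of a finite tree. By induction from the leaves,
\begin{equation}\label{eq:mult}\sum_{(i_\nu)}\ \prod_{\nu=1}^{N-1}e^{\Delta+m-|\gamma_{i_\nu}|}\ge1.\end{equation}
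For such a sequence, put $a_\nu:=\gamma_{i_\nu}$ and $a_N:=y$. Then $e^{-m}<\varrho(a_{\nu-1},a_\nu)\le4e^{-m}$ for $1\le\nu\le N$, where the lower bound for $\nu=N$ holds because $i_{N-2}$ is not final. Consequently,
\begin{equation}\label{eq:seq}a_0=x,\quad a_N=y,\quad|a_\nu|\ge n,\quad(a_{\nu-1}\cdot a_\nu)=m+O(1),\quad N\ge ce^m.\end{equation}
Multiply the weight of each detour by \eqref{eq:mult} and cut the detour at the times $i_\nu$. The total weight $W$ of the detours then satisfies
\begin{equation}\label{eq:W}W\le\sum_{(a_\nu)}\ \prod_{\nu=1}^{N-1}e^{\Delta+m-|a_\nu|}\ \prod_{\nu=1}^N\Gamma_r(a_{\nu-1},a_\nu),\end{equation}
where the sum runs over all sequences as in \eqref{eq:seq}.

\step{Step 3. Telescoping.}
Put $g_\nu:=a_{\nu-1}^{-1}a_\nu$. By \eqref{eq:seq},
\[|g_\nu|=(|a_{\nu-1}|-m)+(|a_\nu|-m)+O(1),\]
which is at least $\ell$ if $\ell\geq C$. It also follows that the first product in \eqref{eq:W} is at most $C^Ne^{(|x|+|y|)/2}\prod_{\nu=1}^N e^{-|g_\nu|/2}$.

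Choose $p_\nu\in G$ within $\Delta$ of $[a_{\nu-1},a_\nu]$ and at bounded distance from the centre of the triangle $(\id,a_{\nu-1},a_\nu)$. By \eqref{eq:seq}, both $p_\nu$ and $p_{\nu+1}$ are at bounded distance from the point of $[\id,a_\nu]$ at distance $m$ from $\id$. Hence $d(p_\nu,p_{\nu+1})\le C$, however far away $a_\nu$ is. Pairing the two terms which contain $a_\nu$, we obtain
\[\sum_{\nu=1}^N\big(u(p_\nu,a_\nu)-u(p_\nu,a_{\nu-1})\big)\le CN+u(p_N,y)-u(p_1,x)\le C(N+|x|+|y|).\]

\step{Step 4. Summation.}
Let $f_\ell(g):=f(g)e^{-|g|/2}\1_{\{|g|\ge\ell\}}$, and let $\|f_\ell\|_*$ be its norm as a convolution operator on $\ell^2(G)$. Since $|x|+|y|\le d(x,y)+8\Delta$, Step 3 together with \eqref{eq:gauge} and \eqref{eq:W} gives
\[W\le e^{C(1+d(x,y))}\sum_{N\ge ce^m}C_1^Nf_\ell^{*N}(x^{-1}y)\le e^{C(1+d(x,y))}\sum_{N\ge ce^m}\big(C_1\|f_\ell\|_*\big)^N\]
for a constant $C_1$. By rapid decay and \eqref{eq:gauge},
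\[\|f_\ell\|_*\le C\sqrt A\sum_{k\ge\ell-1}(1+k)^Ce^{-(1-s)k/2}.\]
Thus $C_1\|f_\ell\|_*\le1/e$ for $\ell=C_s\log A$, and then $W\le\exp(C(1+d(x,y))-ce^{n-\ell})$.
\end{proof}

The bound in $(D_L)$ says nothing if $d(x,y)$ is much larger than $e^n$. The next lemma removes this restriction and replaces the induction of \cite{GL}. Its geometric part is the usual proof of the Morse lemma.

\begin{lemma}\label{lem:short}
Assume $(D_L)$ at $r$, and let $n\ge2L+C$. For all $x,y,z\in G$, the paths from $x$ to $y$ which contain a detour of radius $n$ around $z$ have total weight at most $e^{-n}\,\Gamma_r(x,z)\Gamma_r(z,y)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be such a detour. Parametrise a geodesic $\alpha:[t_-,t_+]\to X$ between its endpoints so that $d(\alpha(0),z)\le C$. Let $t_0$ maximise $d(\alpha(t),\gamma)-|t|/4$, and put $p_0:=\alpha(t_0)$ and $D:=d(p_0,\gamma)$. Comparison with $t=0$ gives $D\ge n-C$ and $|t_0|\le4D$.

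If $t_0+4D\le t_+$, let $b':=\alpha(t_0+4D)$. By maximality, there is a point $b$ of $\gamma$ with $d(b,b')\le2D$. Otherwise, let $b=b':=\alpha(t_+)$. In both cases, $d(p_0,b)\le6D$ and $(b\cdot b')_{p_0}\ge D$. Define $a$ and $a'$ in the same way on the other side of $p_0$. Since $(a'\cdot b')_{p_0}=0$ and $D>2\Delta$, hyperbolicity gives $(a\cdot b)_{p_0}\le2\Delta$.

Choose $p\in G$ within $\Delta$ of $p_0$, and let $k:=\lfloor D-\Delta\rfloor$. After exchanging $a$ and $b$ if necessary, $\gamma$ contains a detour of radius $k$ around $p$ from $a$ to $b$. Moreover, $a,b,p$ are within $Ck$ of $z$, and there are at most $e^{Ck}$ such triples. Cut the whole path at $a$ and $b$. Applying $(D_L)$ to the middle part and Harnack's inequality to the other two bounds the total weight by
\[\Gamma_r(x,z)\Gamma_r(z,y)\sum_{k\ge n-C}\exp(Ck-e^{k-L}).\]
By the choice of $n$, we have $k-L\ge k/2$ in this sum, and the sum is at most $e^{-n}$.
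\end{proof}

\begin{corollary}\label{cor:ancona}
If $(D_L)$ holds at $r$, then $A_0(r)\le e^{CL}$. If $A_s(r)\le A$ for some $s\in[0,1)$ and $A\ge2$, then $(D_L)$ holds at $r$ with $L=C_s\log A$, and $A_0(r)\le A^{C_s}$.
\end{corollary}

\begin{proof}
Let $z$ lie between $x$ and $y$, and let $n=2L+C$. A path from $x$ to $y$ is a detour of radius $n$ around $z$, or it comes within $n$ of $z$. By Lemma \ref{lem:short} and Harnack's inequality, $\Gamma_r(x,y)\le(e^{-n}+e^{Cn})\Gamma_r(x,z)\Gamma_r(z,y)$. For the second assertion, note that by Proposition \ref{prop:green},
\begin{align*}
q_r(x,y)-q_r(x,z)-q_r(z,y)&=\log\frac{\Gamma_r(x,y)}{\Gamma_r(x,z)\Gamma_r(z,y)}+\log\frac{\Gamma_r(y,z)\Gamma_r(z,x)}{\Gamma_r(y,x)}\\&\le s\,d(x,y)+\log(CA).
\end{align*}
Hence Proposition \ref{prop:detour} applies.
\end{proof}

We now prove the Gou\"ezel-Lalley inequality. As in \cite{INO,GL}, the proof contracts oscillations along nested half-spaces. The dependence on $\omega$ is handled by a Doeblin-Fortet estimate. We write $\|f\|$ for the sum of the supremum norm and the Lipschitz constant of $f$.

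\begin{theorem}\label{thm:GL}
For each $L$ there are $C_L>0$ and $\lambda\in(0,1)$ with the following property. Assume $(D_L)$ at $r$, let $f$ be Lipschitz and supported in $\Sigma\times\{x\}$, and let $n:=(y\cdot y')-(x\cdot y)>2\Delta$. Then, for all $\omega,\omega'\in\Sigma$,
\[|\K_r(f)(\omega,y)-\K_r(f)(\omega',y')|\le C_L\,\lambda^n\,\|f\|\;\K_r(\X_x)(\omega,y).\]
\end{theorem}

\begin{proof}
In this proof, constants may depend on $L$. Put $U:=\G_r(\X_\id)$, $\psi:=\K_r(f)$ and $t_0:=(x\cdot y)+2\Delta$. For $t_0\le t<|y|$, let $\Omega_t:=\Sigma\times\{g:(g\cdot y)>t\}$, and let $z_t\in G$ be within $\Delta$ of the point of $[\id,y]$ at distance $t$ from $\id$. Denote by $\osc(t)$ the oscillation of $\psi$ on $\Omega_t$. Denote by $\Lip(t)$ the supremum of its Lipschitz constants on the sets $[a]\times\{g\}\subset\Omega_t$, where $a$ is a letter.

By Lemma \ref{lem:geom}(ii) and Corollary \ref{cor:ancona}, $\K_r(\X_x)\asymp\Gamma_r(x,z_{t_0})/\Gamma_r(\id,z_{t_0})$ on $\Omega_{t_0}$. Together with \eqref{eq:dist}, this gives
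\begin{equation}\label{eq:start}\osc(t_0)+\Lip(t_0)\le C\|f\|\,\K_r(\X_x)(\omega,y).\end{equation}

Consider the Markov chain which moves from $\zeta\in\Sigma\times G$ to $\zeta'\in T^{-1}\zeta$ with probability $r\varphi(\zeta')U(\zeta')/U(\zeta)\ge c$, and which is killed with probability $\X_\id(\zeta)/U(\zeta)$. Started at $\zeta=(\tilde\omega,g)$, it runs backwards through a given path $w$ from $\id$ to $g$ and is then killed with probability $r^{|w|}\varphi_w(\tilde\omega)/U(\zeta)$. These numbers sum to one, so the chain almost surely leaves $\Omega_{t_0}$. On $\Omega_{t_0}$, there is no killing and $\psi$ is harmonic for the chain.

\step{Step 1. Oscillations.}
Fix an admissible word $w$ of length $k\ge1$, and let $\ell$ be large in terms of $k$ and $L$. Start the chain at $\zeta\in\Omega_{t+2\ell}$ and put $z:=z_{t+\ell}$. Suppose that it leaves $\Omega_{t+\Delta}$ before coming within $n_0$ of $z$. Then its path contains a detour of radius $n_0$ around $z$, by Lemma \ref{lem:geom}(ii). By Lemma \ref{lem:short}, this has probability at most $Ce^{-n_0}\le1/2$ for a suitable $n_0=n_0(L)$.

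Once it is within $n_0$ of $z$, the chain can reach $Y:=[w]\times\{z\}$ in at most $C(n_0+k)$ steps, by following a connecting word and then $w$. As $\ell$ is large, it stays in $\Omega_{t+\Delta}$ while doing so. Hence it hits $Y$ before leaving $\Omega_{t+\Delta}$ with probability at least some $c_k\in(0,1)$. Stop the chain at the first of these two events. The stopped chain remains in $\Omega_t$, where $\psi$ is bounded, so that
\[(1-c_k)\inf_{\Omega_t}\psi+c_k\inf_Y\psi\le\psi(\zeta)\le(1-c_k)\sup_{\Omega_t}\psi+c_k\sup_Y\psi.\]
Therefore $\osc(t+2\ell)\le(1-c_k)\,\osc(t)+c_k\beta^k\,\Lip(t)$.

\step{Step 2. Lipschitz constants.}
Let $\zeta,\zeta'\in[a]\times\{g\}\subset\Omega_{t+2\ell}$ and $j:=\lfloor\ell/\Delta\rfloor$. Then $\psi(\zeta)=\sum_\tau P_\tau(\zeta)\psi(\tau\zeta)$, where $\tau$ runs through the inverse branches of $T^j$ on $[a]\times\{g\}$ and the $P_\tau$ are the $j$-step transition probabilities. All $\tau\zeta$ lie in $\Omega_t$, and $\sum_\tau P_\tau=1$. By \eqref{eq:dist}, $|P_\tau(\zeta)-P_\tau(\zeta')|\le C_2\,d_\beta(\zeta,\zeta')P_\tau(\zeta)$, with $C_2$ independent of $j$. Hence $\Lip(t+2\ell)\le\beta^j\,\Lip(t)+C_2\,\osc(t)$.

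\medskip
Now choose $k$ with $4C_2\beta^k\le1/2$, and then $\ell$ so large that, in addition, $\beta^j\le1/4$. Then $\max\{\osc(t),\Lip(t)/(4C_2)\}$ contracts by the factor $1-c_k/2$ whenever $t$ increases by $2\ell$. As $(\omega,y)$ and $(\omega',y')$ belong to $\Omega_t$ for all $t<(y\cdot y')$, the theorem follows from \eqref{eq:start}.
\end{proof}

\section{Geometry of the Martin boundary}

The Martin boundary $\mathcal M_r$ is the set of pointwise limits of the functions $g\mapsto\K_r(\X_g)(\omega_n,y_n)$ with $|y_n|\to\infty$. We fix $\mathfrak h$ larger than $\limsup_n\frac1n\log\#S_n$ and, similarly to \cite{BS}, use the metric
\[d_{\mathcal M}(k,k'):=\sum_{g\in G}e^{-\mathfrak h|g|}\,|\log k(g)-\log k'(g)|.\]
The boundary $\partial G$ carries a visual metric comparable to $e^{-(\xi\cdot\eta)}$.

\begin{theorem}\label{thm:martin}
If $(D_L)$ holds at $r$, then the conclusions of Theorem \ref{thmB} hold at $r$. Moreover, every conformal measure equals $\int\mu_\xi\,d\nu(\xi)$ for a unique finite measure $\nu$ on $\partial G$.
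\end{theorem}

\begin{proof}
\textsc{Step 1. Existence of the limit.}
Each $\K_r(\X_x)$ is bounded by Harnack's inequality. Let $f$ be continuous with compact support. By Theorem \ref{thm:GL} and uniform approximation, $\K_r(f)$ extends continuously to $\Sigma\times(G\cup\partial G)$, and its boundary values do not depend on $\omega$. They define Radon measures $\mu_\xi$ with $\mu_\xi(\X_\id)=1$. These are conformal because $\G_r(r\cL f)=\G_r(f)-f$.

\step{Step 2. Almost every orbit for $\mu_\xi$ converges to $\xi$.}
Fix $x\in G$ and a neighbourhood $V$ of $\xi$ in $G\cup\partial G$. Apply Lemma \ref{lem:geom}(ii) to a distant point on a geodesic ray to $\xi$. This yields $z\in G$ which lies between $h$ and $y$ for all $h\in G\setminus V$ and all $y$ close to $\xi$. Let $Z_{j,j'}$ be the compact open set of those points of $\Sigma\times\{x\}$ whose orbit is outside $\Sigma\times V$ at some time in $[j,j']$.

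If $y$ is close enough to $\xi$, all paths from $x$ to $y$ are longer than $j'$. Each path which contributes to $\G_r(\1_{Z_{j,j'}})(\omega,y)$ then contains a detour of radius $n$ around $z$, or it comes within $n$ of $z$ at a time $\ge j$. By Lemma \ref{lem:short} and Harnack's inequality, we obtain for large $n$, in the limit $y\to\xi$,
\[\mu_\xi(Z_{j,j'})\le C_xe^{-n}+C_{z,n}\sum_{|w|\ge j,\ d(x\kappa_w,z)\le n}\Phi_r(w).\]
The last sum is the tail of a convergent series. The claim follows by letting $j'$, $j$ and $n$ tend to infinity, in this order.

\step{Step 3. Representation and minimality.}
We use the classical last exit decomposition (cf.\ \cite{Sh1}). Let $m$ be conformal, and let $B\subset G$ be finite with $\id\in B$. Since
\[\sum_n m(\X_B\cdot\X_B\circ T^n)=m(\X_B\,\G_r(\X_B))<\infty,\qquad\text{where }\X_B:=\1_{\Sigma\times B},\]
almost every point of $\Sigma\times B$ returns to this set only finitely often. Let $B^*\subset\Sigma\times B$ be the set of points which never return. For $f$ supported in $\Sigma\times B$,
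\[m(f)=\sum_nm(f\cdot\1_{B^*}\circ T^n)=\int_{B^*}\G_r(f)\,dm=\int\K_r(f)\,d\nu_B,\qquad d\nu_B:=\1_{B^*}\G_r(\X_\id)\,dm.\]
Each $\nu_B$ has mass $m(\X_\id)$ and is carried by points within $\Delta$ of $G\setminus B$. Taking a weak limit as $B\uparrow G$ gives $m=\int\mu_\xi\,d\nu(\xi)$ for a measure $\nu$ on $\partial G$.

By Step 2, $\nu$ is the distribution of the limit of the orbit under $m|_{\Sigma\times\{\id\}}$. So $\nu$ is unique and depends monotonically on $m$. Hence a non-zero $m$ is minimal if and only if $\nu$ is a point mass, and the $\mu_\xi$ are pairwise distinct.

\step{Step 4. H\"older continuity.}
Put $k_\xi(g):=\mu_\xi(\X_g)$. By Step 1, the map $\xi\mapsto k_\xi$ is onto $\mathcal M_r$. Conformality and Lemma \ref{lem:harnack}(ii) give $\mu_\xi([w]\times\{g\})\asymp\Phi_r(w)k_\xi(g\kappa_w)$. So if $k_\xi=k_\eta$, then $\mu_\xi$ and $\mu_\eta$ are equivalent, and $\xi=\eta$ by Step 2.

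Let $\xi\ne\eta$ and $N:=(\xi\cdot\eta)$. We always have $|\log k_\xi(g)-\log k_\eta(g)|\le C(1+|g|)$. For $|g|\le N/2$ and large $N$, Theorem \ref{thm:GL} improves this bound to a multiple of $\lambda^{N/2}$. Hence $d_{\mathcal M}(k_\xi,k_\eta)$ is exponentially small in $N$.

Conversely, the pairs $(\xi',\eta')$ which are joined by a geodesic passing within $\Delta$ of $\id$ form a compact set of pairs of distinct points. So there are a finite set $B\subset G$ and $\varepsilon>0$ such that $\max_B|\log k_{\xi'}-\log k_{\eta'}|\ge2\varepsilon$ for all of them. Now $(p^{-1}\xi,p^{-1}\eta)$ is such a pair for some $p\in G$ with $|p|\le N+C$, and $k_{p^{-1}\xi}(g)=k_\xi(pg)/k_\xi(p)$. Thus $|\log k_\xi-\log k_\eta|\ge\varepsilon$ somewhere on $\{p\}\cup pB$. It follows that $d_{\mathcal M}(k_\xi,k_\eta)$ is at least a constant multiple of $e^{-\mathfrak hN}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
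Assume (i), and let $p\in G$ be close to the centre of a triangle $(x,y,z)$. Then
\[\Gamma_R(x,y)\Gamma_R(y,z)\Gamma_R(z,x)\quad\text{and}\quad\Gamma_R(y,x)\Gamma_R(z,y)\Gamma_R(x,z)\]
are both comparable to $H_R(p^{-1}x)H_R(p^{-1}y)H_R(p^{-1}z)$. For $(x,y,z)=(\id,g,gh)$, this gives (ii). Clearly, (ii) implies (iii).

Each of (iii), (iv) and the summability condition implies $(D_L)$ at $R$ for some $L$, by Proposition \ref{prop:detour} and Corollary \ref{cor:ancona}. Then $(D_L)$ holds on $[r_0,R]$. Corollary \ref{cor:ancona}, Proposition \ref{prop:green} and Harnack's inequality now give (i), and Theorem \ref{thm:martin} gives (v) and Theorem \ref{thmB}. If $\limsup|q(g)|/|g|<1$, then the summability condition follows from $\Gamma_R(\id,g)^2=H_R(g)e^{q(g)}$ and Proposition \ref{prop:green}.

It remains to show that (v) implies (iv). The function $b(x,y):=\log\G_R(\X_x)(\omega,y)$ is left invariant and equals $\log\Gamma_R(x,y)+O(1)$. By (v) and the compactness of $G\cup\partial G$, there is $N$ such that
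\[|b(x,y)-b(x',y)-b(x,z)+b(x',z)|\le\tfrac12\qquad\text{if }d(x,x')\le3\Delta\text{ and }(y\cdot z)_x\ge N.\]
Without the last condition, the left hand side is still at most $C$. Let $z$ lie between $x$ and $y$. Choose $x=x_0,\dots,x_j=z$ in $G$ within $\Delta$ of points at unit spacing on $[x,z]$, so that $j\le d(x,z)+1$. Then $(y\cdot z)_{x_i}\ge d(x_i,z)-C$, which is at least $N$ for all but $N+C$ indices. Summing over the pairs $(x_i,x_{i+1})$ gives
\[b(x,y)-b(z,y)-b(x,z)+b(z,z)\le\tfrac12d(x,z)+C(N+1).\]
As $d(x,z)\le d(x,y)+C$, this shows that $A_{1/2}(R)<\infty$.
\end{proof}

\section{An application to perturbations of the potential}

By H\"older's inequality, $\Gamma_{r^{1-t}R^t}\le\Gamma_r^{1-t}\Gamma_R^t$. In view of Proposition \ref{prop:green}, we may therefore fix a constant $t\in(0,1)$ such that
\begin{equation}\label{eq:interp}\Gamma_r(x,y)\le\Gamma_{r^{1-t}R^t}(x,y)\le2e^{d(x,y)/4}\,\Gamma_r(x,y)\qquad\text{for all }r\in[r_0,R].\end{equation}
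The next proposition shows that Ancona's inequality at a single subcritical parameter can force it at $R$.

\begin{proposition}\label{prop:cont}
There is a constant $C_3$ such that the following holds. If $A\ge2$, $r_1\in[r_0,R)$, $A_{1/4}(r_1)\le A$ and $R-r_1\le A^{-C_3}$, then $A_{1/4}(R)\le2A$.
\end{proposition}

\begin{proof}
Let $r_{k+1}:=r_k^{1-t}R^t$. As $r_k\uparrow R$, it suffices to show by induction that $A_{1/4}(r_k)\le2A$. If this holds for $k$, then $A_{1/2}(r_{k+1})\le4A$ by \eqref{eq:interp}. Corollary \ref{cor:ancona} improves this to $A_0(r_{k+1})\le A^{C_4}$, with a constant $C_4$ independent of $k$.

In the supremum defining $A_{1/4}(r_{k+1})$, the triples with $d(x,y)\ge4C_4\log A$ therefore contribute at most $1$. For the other triples, Proposition \ref{prop:sqrt} gives
\[\Gamma_{r_{k+1}}(x,y)\le\Gamma_R(x,y)\le\big(1+A^{C-C_3/2}\big)\Gamma_{r_1}(x,y)\le2\Gamma_{r_1}(x,y),\]
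provided that $C_3$ is large. As the denominators increase with $r$, these triples contribute at most $2A_{1/4}(r_1)\le2A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The upper bound follows from Lemma \ref{lem:sub} and Corollary \ref{cor:ancona}. If the conditions of Theorem \ref{thmA} fail, then $A_{1/4}(R)=\infty$. Proposition \ref{prop:cont} then implies that $\max\{2,A_0(r)\}>(R-r)^{-1/C_3}$ for all $r\in[r_0,R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
\textsc{Step 1. Openness.}
Suppose that $A_0(r)\le A$ on $[r_0,R]$ for the potential $\varphi$, where $A\ge2$. Take $M$ large enough to serve for a neighbourhood of $\varphi$. Let $\tilde\varphi$ be a potential with the same $\beta$ and $M$ such that $|\log\tilde\varphi-\log\varphi|\le\varepsilon$, and mark its associated objects with a tilde. Then $e^{-\varepsilon}R\le\tilde R\le e^\varepsilon R$.

Put $r:=e^{-2\varepsilon/t}R$ and $r_1:=e^\varepsilon r$. For small $\varepsilon$, we have $r\geq r_0$ and $0<\tilde R-r_1\le C\varepsilon$. Since $e^{2\varepsilon}r=r^{1-t}R^t$, comparing the weights of paths gives
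\[\Gamma_r\le\tilde\Gamma_{r_1}\le\Gamma_{r^{1-t}R^t}.\]
So $\tilde A_{1/4}(r_1)\le2A$ by \eqref{eq:interp}. If $\varepsilon\le c(2A)^{-C_3}$, then Proposition \ref{prop:cont} applies to $\tilde\varphi$ and yields condition (iv).

\step{Step 2. Potentials which violate \eqref{eq:sym}.}
Let $\mathcal U$ be the open set of Step 1, and let $\mathcal N$ be the set of potentials with $\sup_n\sum_{S_n}\Gamma_R(\id,g)^2<\infty$. By Proposition \ref{prop:green}, $\mathcal N$ contains every potential satisfying \eqref{eq:sym}, and $\mathcal N\subset\mathcal U$ by Theorem \ref{thmA}. By Lemma \ref{lem:super}, the supremum is uniformly bounded on bounded subsets of $\mathcal N$. As $R$ is continuous in $\varphi$, Fatou's lemma shows that $\mathcal N$ is closed. The space of potentials is connected. So the open set $\mathcal U\setminus\mathcal N$ is non-empty as soon as some potential lies outside $\mathcal N$.

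By \cite{EF}, $G$ has a non-zero homogeneous quasimorphism $\chi$. Choose $w$ with $ww$ admissible and $\chi(\kappa_w)>0$. Let $\varphi(\omega):=1$ if the first $|w|+1$ letters of $\omega$ occur as a subword of $www\cdots$, and $\varphi(\omega):=\varepsilon<1$ otherwise. Suppose that $\kappa_v=\id$ and that exactly $k$ factors of $\varphi_v(\omega)\neq 0$ equal $\varepsilon$. Deleting the corresponding letters splits $v$ into at most $k+1$ subwords of $www\cdots$. Hence $0=\chi(\kappa_v)\ge c'|v|-C'(k+1)$, with $c',C'>0$ independent of $\varepsilon$. It follows that $R>1$ for small $\varepsilon$. Then $\Gamma_R(\id,\kappa_w^n)\ge R^{n|w|}\to\infty$, so that $\varphi\notin\mathcal N$.
\end{proof}

We conclude with the case of independent increments.

\begin{corollary}\label{cor:rw}
Let $S$ be a finite symmetric generating set of $G$, and let $p>0$. There is $\varepsilon>0$ such that the following holds for every probability measure $\mu$ on $S$ with
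\[p\le\mu(a)\le(1+\varepsilon)\mu(a^{-1})\qquad\text{for all }a\in S.\]
The Green function $\Gamma_r(x,y)=\sum_nr^n\mu^{*n}(x^{-1}y)$ satisfies the strong uniform Ancona inequalities of \cite[Definition 2.8]{Go}, and the Martin boundary at $R$ is $\partial G$. Moreover, for all $x,y\in G$ there is $C(x,y)>0$ with
\[\partial_r\Gamma_r(x,y)\sim C(x,y)(R-r)^{-1/2}\qquad\text{as }r\uparrow R.\]
\end{corollary}

\begin{proof}
Take the full shift over $S$, with $\kappa(\omega)=\omega_1$ and $\varphi(\omega)=\mu(\omega_1)$. For the symmetric measure $a\mapsto\frac12(\mu(a)+\mu(a^{-1}))$, we have $q_r=0$. By Proposition \ref{prop:detour} and Corollary \ref{cor:ancona}, its Ancona constants are bounded in terms of $S$ and $p$. Hence Step 1 above provides $\varepsilon=\varepsilon(S,p)$ such that $\mu$ satisfies the conditions of Theorem \ref{thmA}.

The first two assertions now follow from Theorems \ref{thmA}, \ref{thmB} and \ref{thm:GL}. The last one is \cite[Theorem 3.1]{Go}, which gives this asymptotic for every admissible, finitely supported measure satisfying the strong uniform Ancona inequalities, whether symmetric or not.
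\end{proof}

\end{document}
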